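\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Coker}{\operatorname{Coker}\nolimits}
\newcommand{\Pic}{\operatorname{Pic}\nolimits}
\newcommand{\rank}{\operatorname{rank}\nolimits}
\newcommand{\adj}{\operatorname{adj}\nolimits}
\newcommand{\tr}{\operatorname{tr}\nolimits}
\newcommand{\ini}{\operatorname{in}\nolimits}
\newcommand{\sing}{\mathbf{D}_{\mathrm{sg}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\x}{\mathfrak{x}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

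\begin{document}

\title[Matrix factorizations and ranks of syzygies]{Matrix factorizations and Buchweitz's question on ranks of syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchweitz asked whether the residue field of a $d$-dimensional Cohen-Macaulay local ring has the $d$th syzygy of smallest rank among the modules of finite length and infinite projective dimension. We determine the singular rings for which this is so, assuming that the ring contains a field and that its residue field is algebraically closed of characteristic different from $2$ and $3$. They are the rings of dimension one and the hypersurfaces of dimension two. We also characterize, over any Gorenstein local ring of dimension $d \ge 2$, the modules of rank at least $d$ that are $d$th syzygies of modules of finite length.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

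Let $(R, \m, k)$ be a Cohen-Macaulay local ring of dimension $d \ge 1$. The $d$th syzygy $\Omega^d M$ in the minimal free resolution of a module $M$ of finite length is maximal Cohen-Macaulay, and it is locally free of constant rank on the punctured spectrum. This rank is one when $M$ is the quotient of $R$ by a system of parameters. Buchweitz asked whether the residue field gives the smallest rank once the modules of finite projective dimension are excluded; see \cite[Question 11.16]{LeuschkeWiegand} and \cite[Question 1.1]{Kobayashi}. In other words, does the inequality
\begin{equation}\tag{B}\label{Eq:B}
\rank \Omega^d M \ge \rank \Omega^d k
\end{equation}
hold for every module $M$ of finite length and infinite projective dimension?

In dimension one the answer is trivially yes. Kobayashi studied the question for Gorenstein rings of higher dimension in \cite{Kobayashi}. He showed that such a ring must be a hypersurface if it satisfies (\ref{Eq:B}), and that two-dimensional hypersurfaces do satisfy it. Among Gorenstein rings, this left the hypersurfaces of dimension at least three. For these, the right-hand side of (\ref{Eq:B}) is $2^{d-1}$, and the inequality resembles the conjectured lower bounds on Betti numbers that are modeled on the Koszul complex. Iyengar and Walker found counterexamples to several bounds of that kind in \cite{IyengarWalker}, using at least eight variables.

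In this paper, we answer the question for every singular Cohen-Macaulay local ring that contains a field and whose residue field is algebraically closed of characteristic different from $2$ and $3$. We show in Theorem \ref{Thm:main} that (\ref{Eq:B}) holds if and only if $d=1$, or $d=2$ and the ring is a hypersurface. In particular, it fails over \emph{every} such hypersurface of dimension $d \ge 3$, reduced or not: there is always a module $M$ as above with $\rank \Omega^d M \le \frac{3}{4} \rank \Omega^d k$. Some assumption on the residue field is needed, as a real quadric shows. In mixed characteristic, and in characteristics $2$ and $3$, we obtain counterexamples in every dimension $d \ge 3$, but not a classification.

Our first step is a general result on Gorenstein rings. By a theorem of Thomason \cite{Thomason}, a class in a Grothendieck group decides whether a module is isomorphic in the singularity category to a module of finite length. This says nothing about the free summands of the $d$th syzygy, which contribute to its rank. We show that they can be avoided as soon as the rank is at least $d$. The remaining task is to find a small matrix factorization with trivial class for an arbitrary power series in four variables. When the tangent cone has a smooth point, we use a mapping cone. Otherwise, we use a one-parameter group of line bundles on a hyperplane section.

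\section{Preliminaries}\label{Sec:pre}

All rings are commutative and Noetherian, and modules are finitely generated unless they arise as direct limits. A local ring is a \emph{hypersurface} if its completion is the quotient of a regular local ring by a principal ideal.

\subsection*{Modules of finite length in the singularity category}

Let $(R, \m, k)$ be a Gorenstein local ring of dimension $d \ge 2$. We denote by $\sing(R)$ its singularity category, that is, the bounded derived category modulo the perfect complexes, and by $\Sigma$ the suspension. We use the following facts from \cite{Buchweitz}. Every object is isomorphic to a maximal Cohen-Macaulay module, and the morphisms between two such modules are the homomorphisms modulo those factoring through a free module. For arbitrary modules $W$ and $N$, the natural map
$$\Ext^i_R(W,N) \to \Hom_{\sing(R)}(W, \Sigma^i N)$$
is bijective when $i>d$.

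Let $\F(R)$ be the full subcategory of $\sing(R)$ formed by the objects isomorphic to a module of finite length. The next two lemmas are close to results in \cite[Appendix A]{KMV} and \cite{Orlov2}. We include proofs because we need actual homomorphisms of modules.

\begin{lemma}\label{Lem:finite}
\emph{(1)} Let $\alpha \colon W \to X$ be a morphism in $\sing(R)$, where $W$ is a module and $X \in \F(R)$. Then there is an isomorphism $X \simeq N$ in $\sing(R)$, with $N$ of finite length, whose composition with $\alpha$ is induced by a homomorphism $W \to N$.

\emph{(2)} The subcategory $\F(R)$ is triangulated.
\end{lemma}

\begin{proof}
Let $N$ be a module of finite length, and $y_1, \dots, y_d$ a system of parameters annihilating it. The ring $R/(y_1, \dots, y_d)$ is selfinjective, and it has finite projective dimension over $R$. For $a$ large, the module $N$ is both a quotient and a submodule of $T_1$, where
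$$T_t = \left ( R/(y_1^t, \dots, y_d^t) \right )^a.$$
Hence $\F(R)$ is closed under $\Sigma$ and $\Sigma^{-1}$.

For (1), we may therefore assume that $X = \Sigma^i N$ with $i = d+1$, so that $\alpha$ comes from $\Ext_R^i(W,N)$. Multiplication by $y_1 \cdots y_d$ gives injective maps $T_t \to T_{t+1}$, whose direct limit is the injective module $H^d_{\m}(R)^a$. As $i \ge 1$, the image of $\alpha$ in $\Ext_R^i(W,T_t)$ vanishes for $t$ large, and then $\alpha$ lifts to $\Ext_R^{i-1}(W,T_t/N)$. The connecting morphism $T_t/N \to \Sigma N$ is an isomorphism in $\sing(R)$, so we have lowered $i$ by one. We repeat this until $i=0$.

By (1), every morphism in $\F(R)$ is isomorphic to a homomorphism $N \to N'$ of modules of finite length. Its cone is the cokernel of the injective map $N \to N' \oplus T_1$, and (2) follows.
\end{proof}

Let $\T(R)$ be the thick subcategory of $\sing(R)$ consisting of the direct summands of objects in $\F(R)$. Its objects vanish in $\sing(R_{\mathfrak p})$ for every prime $\mathfrak p \neq \m$. In particular, a maximal Cohen-Macaulay module in $\T(R)$ is locally free on the punctured spectrum. We set
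$$G(R) = \Coker \left ( K_0( \F(R) ) \to K_0 ( \T(R) ) \right ),$$
and write $[X]$ for the class in $G(R)$ of an object $X$ of $\T(R)$. This class is additive on short exact sequences. It vanishes on modules of finite length and on modules of finite projective dimension.

\begin{lemma}\label{Lem:class}
A module that has finite projective dimension locally on the punctured spectrum belongs to $\T(R)$. An object $X$ of $\T(R)$ belongs to $\F(R)$ if and only if $[X]=0$.
\end{lemma}

\begin{proof}
For the first claim, we pass to a high syzygy and assume that the module $W$ is maximal Cohen-Macaulay and locally free on the punctured spectrum. Its endomorphism ring in $\sing(R)$ has finite length, and so it is annihilated by a system of parameters $y_1, \dots, y_d$. Then $W/y_1W \simeq W \oplus \Sigma W$, and by induction $W$ is a direct summand of $W/(y_1, \dots, y_d)W$ in $\sing(R)$.

The second claim is an instance of \cite[Lemma 2.2]{Thomason}. This says that if $\mathcal A$ is a strictly full triangulated subcategory of an essentially small triangulated category $\mathcal D$, and every object of $\mathcal D$ is a summand of one in $\mathcal A$, then an object lies in $\mathcal A$ precisely when its class lies in the image of $K_0(\mathcal A) \to K_0(\mathcal D)$.
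\end{proof}

\subsection*{Matrix factorizations}

Let $(Q, \n)$ be a regular local ring, $f$ a nonzero element of $\n$, and $R = Q/(f)$. A \emph{matrix factorization} of $f$ of \emph{size} $s$ is a pair $(A,B)$ of $s \times s$ matrices over $Q$ with $AB = BA = fI$. It is \emph{reduced} if all the entries lie in $\n$. By \cite{Eisenbud}, every matrix factorization is isomorphic to a direct sum of a reduced one and copies of $(1,f)$ and $(f,1)$. Moreover, $\Coker A$ is a maximal Cohen-Macaulay $R$-module, and it is not free when $(A,B)$ is reduced and $s \ge 1$. The assignment $(A,B) \mapsto \Coker A$ is a triangle equivalence from the homotopy category of matrix factorizations of $f$ to $\sing(R)$; see \cite{Buchweitz} and \cite[Theorem 3.9]{Orlov1}.

We need the following special case of the tensor product of matrix factorizations, cf.\ \cite{Knorrer, Yoshino}.

\begin{lemma}\label{Lem:tensor}
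Suppose that $f = h + yg$, where $y \in \n$ has no prime factor in common with $f$, and let $A$ and $B$ be $s \times s$ matrices with $AB=BA=hI$. Then
$$\Phi = \begin{bmatrix} A & yI \\ -gI & B \end{bmatrix}, \qquad \Psi = \begin{bmatrix} B & -yI \\ gI & A \end{bmatrix}$$
form a matrix factorization of $f$. With $Z = \Coker A$, there is an exact sequence
$$0 \to R^s \to \Coker \Phi \to Z/yZ \to 0$$
of $R$-modules. In particular, $\Coker \Phi$ has rank $s$ and is isomorphic to $Z/yZ$ in $\sing(R)$. It is free if $g$ is a unit.
\end{lemma}

\begin{proof}
The first claim is a direct computation. The quotient of $\Coker \Phi$ by its last $s$ generators is $Z/yZ$. If a vector $(0,v)$ lies in the image of $\Phi$, then applying $\Psi$ gives $yv \in fQ^s$, and so $v \in fQ^s$. This establishes the exact sequence. If $g$ is a unit, then row and column operations turn $\Phi$ into the block diagonal matrix with blocks $I$ and $fI$.
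\end{proof}

\section{Syzygies of small rank}\label{Sec:main}

We begin by characterizing the $d$th syzygies of modules of finite length. The point of the proof is to make a map surjective by enlarging its target. This is a variant of the device used by Smoke in \cite{Smoke} to replace a perfect module by a cyclic one.

\begin{theorem}\label{Thm:syzygy}
Let $R$ be a Gorenstein local ring of dimension $d \ge 2$, and let $E$ be a maximal Cohen-Macaulay module that is locally free of constant rank at least $d$ on the punctured spectrum. Then $[E]=0$ if and only if $E$ is isomorphic to the direct sum of $\Omega^d M$ and a free module, for some module $M$ of finite length.
\end{theorem}

\begin{proof}
The module $\Omega^d M$ is isomorphic to $\Sigma^{-d} M$ in $\sing(R)$, so its class is zero. Suppose conversely that $[E]=0$, so that $E \in \F(R)$ by Lemma \ref{Lem:class}. The duality $\mathbf{R} \Hom_R(-,R)$ of $\sing(R)$ sends a module of finite length to a shift of such a module. Hence $W = \Hom_R(E,R)$ also lies in $\F(R)$. We shall find a submodule of $W$ that has finite colength and finite projective dimension.

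By the theory of basic elements (see \cite[Theorem A]{EisenbudEvans} and \cite[Chapter 2]{EvansGriffith}), a module that is free of rank at least $d$ at all primes of height less than $d$ has an element that is part of a basis at all these primes. Applied to $E \simeq \Hom_R(W,R)$, this gives a homomorphism $\pi \colon W \to R$ whose cokernel has finite length. Choose a parameter ideal $\mathfrak a$ contained in $\pi(W)$, and set $W_1 = \pi^{-1}( \mathfrak a )$. Then $\pi(W_1) = \mathfrak a$. Since $W/W_1$ has finite length, the module $W_1$ lies in $\F(R)$. Lemma \ref{Lem:finite} therefore provides a homomorphism $\phi \colon W_1 \to N_1$, with $N_1$ of finite length, which is an isomorphism in $\sing(R)$.

Next, choose a parameter ideal $\mathfrak q \subseteq \m \mathfrak a$ that annihilates $N_1$. The $R/ \mathfrak q$-module $\mathfrak q^t / \mathfrak q^{t+1}$ is free of rank at least $t+1$. Thus for $t$ large there is a surjection $\psi \colon \mathfrak q^t \to N_1$. Consider the pushout
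$$N = ( \mathfrak a \oplus N_1 ) / \{ (c, - \psi(c)) \mid c \in \mathfrak q^t \},$$
which sits in an exact sequence
$$0 \to N_1 \to N \to \mathfrak a / \mathfrak q^t \to 0.$$
Both $\mathfrak a$ and $\mathfrak q^t$ have finite colength and finite projective dimension. Hence $N$ has finite length, and $N_1 \to N$ is an isomorphism in $\sing(R)$.

Let $\theta \colon W_1 \to N$ send $v$ to the class of $( \pi(v), \phi(v) )$. It differs from the composition $W_1 \to N_1 \to N$ by a map that factors through $\mathfrak a$, and so it is an isomorphism in $\sing(R)$. Since $\psi$ is surjective, the image of $\mathfrak a$ is all of $N$, and the image of $N_1$ equals that of $\mathfrak q^t$, which lies in $\m N$. By Nakayama's lemma, $\theta$ is surjective. Its kernel $Y$ therefore has finite projective dimension, and $W/Y$ has finite length.

The module $Y$ has positive depth, so its projective dimension is less than $d$. We obtain an exact sequence
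$$0 \to F_d \to \cdots \to F_1 \to W \to W/Y \to 0$$
with the $F_i$ free. As $\Ext_R^i(W,R)=0$ for $i>0$, this resolution computes the modules $\Ext_R^i(W/Y,R)$, which vanish for $i \neq d$. Dualizing gives an exact sequence
$$0 \to E \to F_1^* \to \cdots \to F_d^* \to M \to 0,$$
where $M = \Ext_R^d(W/Y,R)$ has finite length. The claim follows by comparing with a minimal free resolution of $M$.
\end{proof}

We now look for modules to which the theorem applies, starting in dimension three. Until the end of the proof of Proposition \ref{Prop:nonreduced}, we let $(Q, \n)$ be a power series ring in four variables over an algebraically closed field $k$. We let $f$ be a nonzero element of order $e \ge 2$, with initial form $\ini(f)$, and set $R = Q/(f)$. Call a matrix factorization of $f$ \emph{small} if it is reduced, has size $2s$ with $1 \le s \le 3$, and its cokernel has rank $s$ and lies in $\F(R)$. The existence of such a factorization is not affected when $f$ is multiplied by a unit.

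The first construction is the cone of an endomorphism of degree two, as are the examples in \cite{IyengarWalker}. Here the endomorphism comes from the Clifford algebra of a binary quadratic form.

\begin{proposition}\label{Prop:smooth}
If the surface in $\mathbb P^3$ defined by $\ini(f)$ has a smooth point, then $f$ has a small matrix factorization.
\end{proposition}

\begin{proof}
Choose coordinates $w,x,y,t$ such that $\ini(f) \equiv t^{e-1}w$ modulo $(w,x,y)^2$. By Hensel's lemma, the equation $t^{-e}f(tu,0,0,t)=0$ has a solution $u \in t k[[t]]$. After replacing $w$ by $w-tu$, we may write
$$f = wg + xf_1 + yf_2$$
with $g,f_1,f_2 \in \n^{e-1}$, where $g$ has order exactly $e-1$ modulo the prime ideal $\mathfrak p = (w,x,y)$. Then $f_i \equiv c_i g$ modulo $\mathfrak p$ for some $c_i \in Q$. Replacing $w$ by $w + c_1x + c_2y$, and changing $g$ by an element of $\mathfrak p$, we arrive at
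$$f = wg + q, \qquad q = ax^2+bxy+cy^2,$$
with $a,b,c \in Q$ and $g \in \n \setminus \mathfrak p$. This shape is preserved when $w$ is replaced by $w+x^l$ with $l \ge 2$. Since $f$ has only finitely many prime factors, we may assume that $w$ does not divide $f$.

Consider the matrices
$$A = \begin{bmatrix} x & -cy \\ y & ax+by \end{bmatrix}, \qquad P_0 = \begin{bmatrix} 0 & -ac \\ 1 & b \end{bmatrix}, \qquad P_1 = \begin{bmatrix} 0 & -c \\ a & b \end{bmatrix}.$$
They satisfy $\det A = q$ and $AP_0 = P_1A$. Let $\lambda \in k$ be an eigenvalue of $P_0$ modulo $\n$. The pair $\theta = (P_0 - \lambda I, P_1 - \lambda I)$ is an endomorphism of the reduced matrix factorization $(A, \adj A)$ of $q$. It is not bijective modulo $\n$, and hence not a homotopy equivalence. Its mapping cone has size four and contains a unit entry. The reduced part $(A',B')$ of the cone therefore has size $s$ with $1 \le s \le 3$. Applying Lemma \ref{Lem:tensor} to $(A',B')$ and the equality $f=q+wg$, we obtain a reduced matrix factorization of $f$ of size $2s$, whose cokernel $E$ has rank $s$.

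It remains to see that $E$ lies in $\F(R)$. The ring $R' = R/(w) = Q/(w,q)$ has finite projective dimension over $R$, so restriction of scalars gives a triangle functor $\sing(R') \to \sing(R)$. Reducing $\theta$ modulo $w$ and applying this functor shows that $E$ is isomorphic in $\sing(R)$ to the cone of an endomorphism of $W = \Coker A \otimes_Q Q/(w)$. At a prime of $R'$ that does not contain both $x$ and $y$, the module $W$ is free over $R'$. Moreover, the ring $R_{\mathfrak p}$ is regular, since $g \notin \mathfrak p$. Thus $W$ lies in $\T(R)$, and so does $E$, with $[E]=[W]-[W]=0$. Now apply Lemma \ref{Lem:class}.
\end{proof}

When the tangent cone has no smooth point, the hypersurface need not contain a smooth curve, and we argue differently. We construct a whole group of modules on a hyperplane section, using the standard description of local Picard groups by thickenings of an exceptional curve, cf.\ \cite{Lipman}. For power series of order three, this is a local form of the description of determinantal plane curves by line bundles, cf.\ \cite{Beauville}. We write
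$$\Delta = \begin{bmatrix} 0 & -x_3 & x_2 \\ x_3 & 0 & -x_1 \\ -x_2 & x_1 & 0 \end{bmatrix}$$
for the matrix of Koszul relations on $x_1,x_2,x_3$.

\begin{lemma}\label{Lem:group}
Let $f_0$ be a nonzero element of order $m \ge 3$ in $S = k[[x_1,x_2,x_3]]$, and set $R' = S/(f_0)$. There is a nonzero abelian group $\Gamma$, and there are $R'$-modules $L_{\gamma}$ for $\gamma \in \Gamma$, with $L_0 = R'$, such that the following hold.

\emph{(1)} The group $\Gamma$ is divisible by every integer that is invertible in $k$. If $m \ge 4$, then it is isomorphic to the additive group of $k$.

\emph{(2)} For $\gamma \neq 0$, the module $L_{\gamma}$ is locally free of rank one on the punctured spectrum of $R'$. It is the cokernel of a $3 \times 3$ matrix $A$ of nonunits of $S$ whose determinant is a unit multiple of $f_0$. If $m \ge 4$, then one can take $A = \Delta + B$, where the entries of $B$ have order at least $m-2$.

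\emph{(3)} For all $\gamma, \delta \in \Gamma$, there is an exact sequence $0 \to R' \to L_{\gamma} \oplus L_{\delta} \to L_{\gamma + \delta}$ in which the cokernel of the last map has finite length.
\end{lemma}

\begin{proof}
Let $Y$ be the blow-up of the maximal ideal $\m'$ of $R'$, let $C$ be the exceptional divisor, and let $\I$ be its ideal sheaf. Then $U = Y \setminus C$ is the punctured spectrum, $C$ is a plane curve of degree $m$, and $\I^i / \I^{i+1} = \OO_C(i)$. We have $H^0( \OO_C(i) ) = \m'^i / \m'^{i+1}$ for $i \ge 0$, and this group is zero for $i<0$. The group $H^1( \OO_C(i) )$ is zero for $i > m-3$, and it is $k$ for $i=m-3$.

By induction on $i$, the maps $R' \to H^0( \OO_{iC} )$ are surjective, so units lift from $iC$ to $(i+1)C$. For $i \ge 1$, the sequences $0 \to \OO_C(i) \to \OO_{(i+1)C}^{\times} \to \OO_{iC}^{\times} \to 1$ thus give exact sequences
$$0 \to H^1( \OO_C(i) ) \to \Pic ((i+1)C) \to \Pic (iC) \to 0.$$
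Since $R'$ is complete, Grothendieck's existence theorem shows that $\Pic Y = \varprojlim \Pic (iC) = \Pic ((m-2)C)$.

If $m \ge 4$, let $\Gamma$ be the kernel of $\Pic Y \to \Pic ((m-3)C)$, which is isomorphic to $k$. If $m=3$, let $\Gamma \subseteq \Pic Y = \Pic C$ consist of the line bundles of degree zero on every component of $C$. This is the group of $k$-points of a smooth connected commutative algebraic group of dimension one; see \cite[Section 9.2]{BLR}. In both cases (1) holds.

Denote by $\LL_{\gamma}$ the line bundle corresponding to $\gamma$, and set $L_{\gamma} = H^0(U, \LL_{\gamma})$. To prove (2), fix $\gamma \neq 0$ and drop it from the notation. The module $L$ is the union of the finitely generated modules $F^i = H^0(Y, \I^i \LL)$, for $i \in \mathbb Z$, and $F^i/F^{i+1}$ embeds in $H^0( \LL|_C(i) )$. We claim that $L=F^1$, and that the graded module $\bigoplus_{i \ge 1} F^i/F^{i+1}$ is generated by its three-dimensional component of degree one.

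Suppose first that $m=3$. Then $H^0( \LL|_C)=0$, by Ramanujam's argument. Namely, given a nonzero section, write $C = C_1+C_2$, where $C_1$ is the largest subcurve on which it vanishes. It induces a section of $\LL|_{C_2}(-C_1)$ with finitely many zeros, and so $C_1 \cdot C_2 \le 0$ in $\mathbb P^2$. This forces $C_1=0$. The section then has no zeros, contrary to $\gamma \neq 0$. It follows that $H^0( \LL|_C(i) )=0$ for $i \le 0$, and by Riemann-Roch $H^1( \LL|_C )=0$. Thus $\LL|_C$ is $1$-regular, with $\dim H^0( \LL|_C(1) )=3$. The theorem on formal functions gives $H^1(Y, \I^i \LL )=0$ for $i \ge 0$. Hence $F^i/F^{i+1} = H^0( \LL|_C(i) )$ for all $i$, and the claim follows.

Suppose next that $m \ge 4$, and fix a trivialization of $\LL$ on $(m-3)C$. An element of $F^0 \setminus F^1$ would vanish nowhere on $C$, and hence trivialize $\LL$. Therefore $L = F^0 = F^1$. The theorem on formal functions gives $H^1(Y, \I^i \LL)=0$ for $i \ge m-2$. For $i \ge 1$, the map
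$$F^i \to H^0( \I^i \LL / \I^{i+m-3} \LL ) \simeq H^0( \I^i / \I^{i+m-3} )$$
is thus surjective. It follows that $F^i/F^{i+1} \simeq \m'^i / \m'^{i+1}$ for $i \ge 1$, compatibly with multiplication, and the claim holds in this case too.

The module $\bigoplus_{i \ge 1} F^i$ is finitely generated over the Rees algebra of $\m'$. The claim therefore implies that $F^i = \m'^{i-1}L$ for $i \ge 1$, and that $L$ is minimally generated by three elements. Being the module of sections of a sheaf on $U$, it has depth two. Its minimal free resolution over $S$ is therefore given by a $3 \times 3$ matrix $A$. The modules $L$ and $R'$ have the same length at every prime of height one in $S$, and so $\det A$ is a unit multiple of $f_0$.

When $m \ge 4$, we take as generators elements $\ell_1, \ell_2, \ell_3 \in F^1$ lifting the sections $x_1,x_2,x_3$ of $\I / \I^{m-2}$. Then
$$x_i \ell_j - x_j \ell_i \in F^{m-1} = \m'^{m-2}L.$$
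This gives three relations, forming the columns of a matrix $\Delta + B$ as in (2). Their linear parts are linearly independent, and the module of relations is free of rank three and contained in $(x_1,x_2,x_3)S^3$. Hence they form a basis of it. This proves (2).

For (3), recall that $U$ has dimension one and that $k$ is infinite. A general $k$-linear combination $\sigma$ of generators of $L_{\gamma}$ is nonzero at the generic points of $U$, and so it has finitely many zeros. In the same way, we find $\tau \in L_{\delta}$ that vanishes at none of these. The Koszul complex of $( \sigma, \tau )$ is an exact sequence
$$0 \to \OO_U \to ( \LL_{\gamma} \oplus \LL_{\delta} )|_U \to \LL_{\gamma + \delta}|_U \to 0,$$
and we obtain (3) by taking global sections.
\end{proof}

The next lemma extends these modules to a thickening of the hyperplane section. We write $Q = S[[w]]$ and $\x = (x_1,x_2,x_3)Q$.

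\begin{lemma}\label{Lem:lift}
Let $j,r \ge 2$ be integers with $2r \ge j$, and let $h \in (w^j) + \x^2 \n^r$. Suppose that $B$ is a $3 \times 3$ matrix with entries in $\n^r$ such that $\det ( \Delta + B ) \equiv h$ modulo $w$. Then there is a matrix $\widetilde{B}$ with entries in $\n^r$, congruent to $B$ modulo $w$, such that $\det ( \Delta + \widetilde{B} ) \equiv h$ modulo $w^j$.
\end{lemma}

\begin{proof}
Let $x$ be the column vector with entries $x_1,x_2,x_3$. Since $\adj \Delta = xx^T$, every $3 \times 3$ matrix $D$ satisfies
$$\det ( \Delta + D ) = x^TDx + \rho(D), \qquad \rho(D) = \tr ( \Delta \adj D ) + \det D.$$
If $D$ has entries in $\n^r$, and $D'$ has entries in $\n^s$ with $s \ge r$, then $\rho(D) \in \n^{2r+1}$ and $\rho(D+D') - \rho(D) \in \n^{r+s+1}$. Set $I_s = (w^j) + \x^2 \n^s$. A monomial of degree greater than $j$ lies in $(w^j)$ or in $\x^2$, and therefore $\n^{r+s+1} \subseteq I_{s+1}$ for all $s \ge r$.

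We construct matrices $B_s$ for $s \ge r$, with entries in $\n^r$ and congruent to $B$ modulo $w$, such that $\epsilon_s = h - \det ( \Delta + B_s )$ lies in $I_s$. By the above we may take $B_r = B$. Given $B_s$, we have
$$\epsilon_s \in (w) \cap I_s = (w^j) + w \x^2 \n^{s-1}.$$
Hence $\epsilon_s \equiv x^TD'x$ modulo $w^j$, for some matrix $D'$ with entries in $w \n^{s-1}$. Set $B_{s+1} = B_s + D'$. Modulo $w^j$, the new error $\epsilon_{s+1}$ equals $\rho(B_s) - \rho(B_{s+1})$, and so it lies in $I_{s+1}$. The limit $\widetilde{B}$ of the $B_s$ has the required properties.
\end{proof}

We can now treat the remaining case. The extension to a thickening shows that the classes of the modules $L_{\gamma}$ are annihilated by a fixed integer. In characteristic zero they must then vanish, because they form a divisible group.

\begin{proposition}\label{Prop:nonreduced}
Suppose that the characteristic $p$ of $k$ is different from $2$ and $3$. If the surface defined by $\ini(f)$ has no smooth point, then $f$ has a small matrix factorization.
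\end{proposition}

\begin{proof}
We first choose coordinates $x_1,x_2,x_3,w$ and an integer $j \ge 2$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $j$ is invertible in $k$, and $f$ has order $j$ modulo $\x$;
\item[(b)] $j=p$, and $f$ has order greater than $j$ modulo $\x$.
\end{enumerate}
With one exception, we also arrange that
\begin{equation}\tag{$*$}\label{Eq:shape}
f \in (w^j) + \x^2 \n^r \quad \text{for some } r \ge 2 \text{ with } 2r \ge j.
\end{equation}

Suppose that $e \ge 4$, and take $r=e-2$. If $p=0$ or $p>e$, then a linear change of coordinates gives $\ini(f) \equiv w^e$ modulo $\x^2$, and (a) and (\ref{Eq:shape}) hold with $j=e$. If $0<p \le e$, then we place a singular point of the surface at $x_1=x_2=x_3=0$. This gives $\ini(f) \in \x^2$, and (b) and (\ref{Eq:shape}) hold with $j=p$.

Suppose that $e \le 3$. Every irreducible factor of $\ini(f)$ is repeated, and so we may assume that $\ini(f) = w^e$. Then (a) holds with $j=e$. If $e=3$, then (\ref{Eq:shape}) holds with $r=2$. If $e=2$, we use the Weierstrass preparation theorem and complete the square, to obtain $f = w^2 + f_0$ up to a unit, with $f_0 \in S$ of order at least three. Now (\ref{Eq:shape}) holds with $r=2$ unless $f_0$ has order exactly three. This last case is the exception.

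In the exceptional case $w$ does not divide $f$. In the other cases we may assume this too, since the conditions above are preserved when $w$ is replaced by $w + x_1^l$ with $l \ge r+2$. Thus the image $f_0$ of $f$ in $S = Q/(w)$ is nonzero. Its order $m$ is three in the exceptional case, and at least $r+2$ otherwise.

Apply Lemma \ref{Lem:group} to $R' = S/(f_0) = R/(w)$. As $R'$ has finite projective dimension over $R$, the modules $L_{\gamma}$ lie in $\T(R)$ by Lemma \ref{Lem:class}. Part (3) of Lemma \ref{Lem:group} shows that
$$\kappa \colon \Gamma \to G(R), \qquad \gamma \mapsto [L_{\gamma}]$$
is a homomorphism of groups.

Let $\gamma \neq 0$, and let $A$ be the matrix presenting $L_{\gamma}$, with $\det A = vf_0$ for a unit $v \in S$. We claim that $A$ lifts to a matrix $\widetilde{A}$ over $Q$ with
$$vf = \det \widetilde{A} + w^j g,$$
where $g$ is a unit in case (a), and $g \in \n$ in case (b). In the exceptional case, take $\widetilde{A} = A$ and $g=v$. Otherwise, apply Lemma \ref{Lem:lift} with $h = vf$, and take $\widetilde{A} = \Delta + \widetilde{B}$. Modulo $\x$, the determinant of $\widetilde{A}$ then has order at least $3r>j$, which gives the assertion about $g$.

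Let $Z = \Coker \widetilde{A}$. Since $A$ is injective, $w$ is a non-zerodivisor on $Z$, and $Z/wZ = L_{\gamma}$. For $1 \le i \le j$, apply Lemma \ref{Lem:tensor} to $( \widetilde{A}, \adj \widetilde{A} )$ and the equality $vf = \det \widetilde{A} + w^i \cdot w^{j-i}g$. We obtain a matrix factorization of size six, which is reduced when $w^{j-i}g \in \n$. Its cokernel $E_i$ has rank three, and is isomorphic to $Z/w^iZ$ in $\sing(R)$. The latter module has a filtration by $i$ copies of $L_{\gamma}$, and so $E_i$ lies in $\T(R)$ with
$$[E_i] = i \cdot \kappa( \gamma ).$$

In case (a), the module $E_j$ is free, and so $j \cdot \kappa( \gamma )=0$. This holds for every $\gamma$, and $\Gamma$ is divisible by $j$. Therefore $\kappa = 0$, and $[E_1]=0$. In case (b), the group $\Gamma \simeq k$ is annihilated by $p$, and so $[E_p]=0$. By Lemma \ref{Lem:class}, the matrix factorization with cokernel $E_1$, respectively $E_p$, is small.
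\end{proof}

Combining the two propositions with Theorem \ref{Thm:syzygy}, we obtain the result for hypersurfaces.

\begin{theorem}\label{Thm:hypersurface}
Let $R$ be a singular hypersurface of dimension $d \ge 3$ that contains a field, and whose residue field is algebraically closed of characteristic different from $2$ and $3$. Then there is a module $M$ of finite length and infinite projective dimension with
$$\rank \Omega^d M \le 3 \cdot 2^{d-3}.$$
\end{theorem}

\begin{proof}
Completion changes neither the modules of finite length nor their Betti numbers. We may thus assume that $R = k[[z_0, \dots, z_d]]/(f)$, where $f$ has order at least two. Let $f_i$ be the image of $f$ in $k[[z_0, \dots, z_i]]$, and set $R_i = k[[z_0, \dots, z_i]]/(f_i)$. After a linear change of coordinates, $f_3$ is nonzero. By Propositions \ref{Prop:smooth} and \ref{Prop:nonreduced}, it has a small matrix factorization, say of size $2s$.

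We show by induction that for $3 \le i \le d$, the element $f_i$ has a reduced matrix factorization of size $2^{i-2}s$ whose cokernel has rank $2^{i-3}s$ and lies in $\F(R_i)$. For $i>3$, write $f_i = f_{i-1} + z_ig$, and note that $g$ is a nonunit and that $z_i$ does not divide $f_i$. Lemma \ref{Lem:tensor} turns the factorization of $f_{i-1}$ into a reduced factorization of $f_i$ with the required size and rank. The new cokernel is isomorphic in $\sing(R_i)$ to the old one. It lies in $\F(R_i)$, because restriction of scalars induces a functor $\sing(R_{i-1}) \to \sing(R_i)$ that preserves modules of finite length.

For $i=d$, we obtain a nonfree maximal Cohen-Macaulay module in $\F(R)$ of rank at most $3 \cdot 2^{d-3}$. Adding a free module, we make its rank equal to $3 \cdot 2^{d-3}$, which is at least $d$. Theorem \ref{Thm:syzygy} now provides $M$, and its projective dimension is infinite since $\Omega^d M$ is not free.
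\end{proof}

We can now answer Buchweitz's question. For Gorenstein rings, the parts of the following proof that concern dimension two and non-hypersurfaces recover the results of Kobayashi \cite{Kobayashi}.

\begin{theorem}\label{Thm:main}
Let $(R, \m, k)$ be a singular Cohen-Macaulay local ring of dimension $d \ge 1$. Suppose that $R$ contains a field, and that $k$ is algebraically closed of characteristic different from $2$ and $3$. Then the following are equivalent:

\emph{(1)} $\rank \Omega^d M \ge \rank \Omega^d k$ for every module $M$ of finite length and infinite projective dimension;

\emph{(2)} either $d=1$, or $d=2$ and $R$ is a hypersurface.
\end{theorem}

\begin{proof}
Set $r_i = \rank \Omega^i k$. Since $r_1=1$, statement (1) holds when $d=1$. We assume from now on that $d \ge 2$.

Choose a system of parameters $y_1, \dots, y_d$ that is linearly independent modulo $\m^2$. Let $c \ge 1$ be the embedding dimension of $\overline{R} = R/(y_1, \dots, y_d)$, and let $P(t)$ be the Poincar\'e series of $k$ over $\overline{R}$. By \cite[Proposition 3.3.5]{Avramov}, the Poincar\'e series of $k$ over $R$ is $(1+t)^dP(t)$, and so
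$$\sum_{i \ge 0} r_{i+1}t^i = (1+t)^{d-1}P(t).$$

Suppose that $R$ is a hypersurface. Then $P(t) = 1/(1-t)$, and $r_d = 2^{d-1}$. If $d \ge 3$, then (1) fails by Theorem \ref{Thm:hypersurface}. If $d=2$, we must show that $\Omega^2M$ is free whenever it has rank one. On the punctured spectrum it is then a line bundle, and taking determinants in the resolution of $M$ shows that this line bundle is trivial. As both $\Omega^2M$ and $R$ have depth two, they are isomorphic. Hence (1) holds.

Suppose finally that $R$ is not a hypersurface, that is, $c \ge 2$. By \cite[Section 7.1]{Avramov}, there is a product decomposition
$$P(t) = \prod_{i \ge 1} \frac{(1+t^{2i-1})^{\varepsilon_{2i-1}}}{(1-t^{2i})^{\varepsilon_{2i}}}$$
with nonnegative exponents, where $\varepsilon_1 = c$ and $\varepsilon_2 \ge 1$. The series $(1-t)P(t) = 1 + (c-1)t + \cdots$ therefore has nonnegative coefficients. Since $r_d - r_{d-1}$ is the coefficient of $t^{d-1}$ in $(1+t)^{d-1}(1-t)P(t)$, we get
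$$r_d - r_{d-1} \ge 1 + (d-1)(c-1) \ge 2.$$
Now choose an exact sequence
$$0 \to k \to \overline{R} \to M \to 0.$$
The module $M$ has finite length and infinite projective dimension. It is resolved by the mapping cone of a map from the minimal free resolution of $k$ to the Koszul complex on $y_1, \dots, y_d$. The $d$th syzygy in this resolution has rank $r_{d-1}+1$. Thus $\rank \Omega^d M \le r_{d-1}+1 < r_d$, and (1) fails.
\end{proof}

We end with two examples. The first shows that (\ref{Eq:B}) can fail by an exponential factor, in any characteristic.

\begin{example}
Let $Q$ be any regular local ring of dimension $d+1 \ge 4$. Let $f = \sum x_iy_i$ if $d$ is odd, and $f = z^2 + \sum x_iy_i$ if $d$ is even, where the elements that occur form a regular system of parameters. Repeated use of Lemma \ref{Lem:tensor} gives a reduced matrix factorization $(A,B)$ of $f$ of size $2^{\lfloor d/2 \rfloor}$. It is the tensor product of the factorizations $(x_i,y_i)$, together with $(z,z)$ when $d$ is even, and so it is contractible on the punctured spectrum. The module $\Coker A \oplus \Coker B$ has rank $2^{\lfloor d/2 \rfloor}$, and its class is zero because $\Coker B \simeq \Sigma \Coker A$. By Theorem \ref{Thm:syzygy}, there is a $Q/(f)$-module $M$ of finite length and infinite projective dimension with
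$$\rank \Omega^d M \le \max \{ d, 2^{\lfloor d/2 \rfloor} \} < 2^{d-1}.$$
For comparison, \cite[Conjecture A]{BGS} predicts that a nonfree maximal Cohen-Macaulay module over a $d$-dimensional isolated hypersurface singularity has rank at least $2^{\lfloor d/2 \rfloor -1}$.
\end{example}

The second shows that the assumption that $k$ is algebraically closed cannot be dropped from Theorem \ref{Thm:main}.

\begin{example}
Let $R = \mathbb R [[x_1,x_2,x_3,x_4]]/(x_1^2+x_2^2+x_3^2+x_4^2)$. By \cite{BEH}, the category $\sing(R)$ is equivalent to the category of modules over the even Clifford algebra, which is a product of two copies of the quaternions. It is therefore semisimple. Its indecomposable objects are a maximal Cohen-Macaulay module $W$ of rank two and its syzygy $W' \simeq \Sigma W$, also of rank two, and $k \simeq W \oplus W'$. The multiplicity of $W$ minus that of $W'$ is additive on distinguished triangles, and so it vanishes on $\F(R)$. If $M$ has finite length and infinite projective dimension, then $W \oplus W'$ is thus a direct summand of $\Omega^3M$. Hence $\rank \Omega^3M \ge 4 = \rank \Omega^3 k$.
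\end{example}

\end{document}
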